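\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{nntheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Cinf}{C^\infty}
\newcommand{\Dpoly}{D_{\mathrm{poly}}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Dred}{\mathrm{D}_{\mathrm{red}}}
\newcommand{\Hoch}{\mathcal{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\prol}{\operatorname{prol}}
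\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\mathrm{S}}
\newcommand{\qd}{\boldsymbol{\partial}}
\newcommand{\qi}{\boldsymbol{\iota}^*}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\arq}{\,\cdot\,}

\title{A Short Construction of the Strong Homotopy Structure\\ of BRST Reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Esposito, Kraft and Schnitzer that
the BRST reduction of star products is induced by an $L_\infty$-morphism.
We let the equivariant polydifferential operators act on an algebra of
ghosts and contract this algebra, by the Poincar\'e lemma, onto the
functions on the reduced manifold. The star product induced by the resulting
morphism is equal, and not only equivalent, to the one obtained from the
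quantized Koszul complex.
\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the description of BRST reduction
by an $L_\infty$-morphism that was found by Esposito, Kraft and Schnitzer
\cite{EKS23}. The question comes from deformation quantization
\cite{BFFLS}. Star products on a manifold $M$ are Maurer--Cartan elements
in the differential graded Lie algebra (DGLA) $\Dpoly(M)[[\hbar]]$ of
polydifferential operators, and the formality theorems \cite{Kon,Dol}
produce them from Poisson structures by an $L_\infty$-morphism. To compare
quantization with reduction, one would like reduction to be an
$L_\infty$-morphism too. This was achieved for polyvector fields in
\cite{EKS22} and for polydifferential operators in \cite{EKS23}.

Let a connected Lie group $G$ act on $M$ and let $J\colon M\to\g^*$ be
equivariant. Assume that $0$ is a value and a regular value of $J$, and that
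the action is proper around $C=J^{-1}(0)$ and free on $C$. Invariant star
products $\star$ with a quantum momentum map $H=J+O(\hbar)$ are the
Maurer--Cartan elements of a curved DGLA $D_\g(M)[[\hbar]]$. The quantized
Koszul complex \cite{BHW,GW}, which depends on a parameter
$\kappa\in\CC[[\hbar]]$, reduces them to star products on $M_\red=C/G$.

The proof in \cite{EKS23} contracts the DGLA itself. It adapts a homotopy
for the Hochschild differential, perturbs it by the product of the
enveloping algebra of the action algebroid, and transfers the Lie structure.
It then shows that the higher brackets vanish and that the remaining bracket
descends to $M_\red$. The comparison with the Koszul complex passes through
an $L_\infty$-quasi-inverse and a homotopy of $L_\infty$-morphisms. We know
of no other proof. Here we contract instead an associative algebra on which
the DGLA acts, and none of these steps is needed:
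\begin{itemize}
\item The algebra $\cB=(\Cinf(M)\otimes\Sym\g^*\otimes\End\Lambda\g)^G$
  has an odd element $\delta$ with $\delta^2=-J$. The Poincar\'e lemma
  contracts $(\cB,-[\delta,\arq])$ onto $\Cinf(M_\red)$.
\item Equivariant polydifferential operators extend to Hochschild cochains
  of $\cB$. Translation by $\delta$ cancels $J$, and the curvature of
  $D_\g(M)[[\hbar]]$ becomes an inner derivation, which is cancelled by a
  cochain of arity zero.
\item The transfer formula for $A_\infty$-structures, read as a function of
  the structure being transferred, is the desired $L_\infty$-morphism.
\end{itemize}
The result is the following, see Theorems~\ref{thm:main} and~\ref{thm:comp}.
The notation is recalled in Section~\ref{sec:prelim}.

\begin{nntheorem}
For every $\kappa\in\CC[[\hbar]]$ there is an $L_\infty$-morphism
\begin{equation}\label{eq:main}
\Dred\colon
\bigl(D_\g(M)[[\hbar]],\hbar\lambda,\partial^\g-[J,\arq]_\g,[\arq,\arq]_\g\bigr)
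\longrightarrow
\bigl(\Dpoly(M_\red)[[\hbar]],0,\partial,[\arq,\arq]_G\bigr),
\end{equation}
given by an explicit sum over planar trees. Modulo $\hbar$, its linear part
is the restriction of operators to $M_\red$.
\end{nntheorem}

\begin{nntheorem}
For every equivariant star product $(\star,H)$ with $H=J+O(\hbar)$, the star
product induced by $\Dred$ is equal to the reduced star product of the
quantized Koszul complex with parameter $\kappa$.
\end{nntheorem}

The theorems of \cite{EKS23} assert the existence of a morphism
\eqref{eq:main} for which the two products are equivalent, with
$\kappa=-1$. We use no result of that paper. Our morphism induces the same
map on equivalence classes of star products as the one constructed there,
but we do not claim that their Taylor coefficients agree.

The tools are borrowed. Ghosts as a Clifford algebra go back to Kostant and
Sternberg \cite{KS}, and contractions of the BRST algebra are used to reduce
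a single star product in \cite{BHW,BHP}. The element $\delta$ is a Koszul
matrix factorization of the function $\langle J,\xi\rangle$ on $M\times\g$,
so the construction is in the spirit of Kn\"orrer periodicity \cite{Kn}.
Dyckerhoff \cite{Dyc} applies homotopy transfer to the endomorphisms of
Koszul matrix factorizations. The extension of cochains to matrices is the
cotrace map \cite{Lod}, and trading a central curvature for a differential
by a translation is Segal's idea \cite[Section~2.3]{Seg}. The transfer
formula is due to Kadeishvili and Kontsevich--Soibelman \cite{Kad,KoSo}; for
its fixed point form with curvature see \cite{Fuk,Get,BLX}. Our contribution
is to combine these into a proof of the reduction theorem.

Section~\ref{sec:prelim} fixes the notation. The morphism is constructed in
Section~\ref{sec:red} and compared with the BRST reduction in
Section~\ref{sec:comp}. Appendix~\ref{app:koszul} defines the latter, and
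Appendix~\ref{app:transfer} proves the transfer formula in the form we need.

\section{Preliminaries}\label{sec:prelim}

\subsection{Curved DGLAs and $L_\infty$-Morphisms}

We work over $\CC$ and use the Koszul sign rule. Let
$(L,R_0,\mathrm d,[\arq,\arq])$ be a curved DGLA over $\CC[[\hbar]]$. The
curvature of an element $\Pi$ of degree one is
\[
R(\Pi)=R_0+\mathrm d\Pi+\tfrac12[\Pi,\Pi],
\]
and $\Pi$ is a Maurer--Cartan element if $R(\Pi)=0$. The structure is
encoded in a codifferential $Q$ on the symmetric coalgebra $\Sym(L[1])$. An
\emph{$L_\infty$-morphism} $L\to L'$ is a coalgebra morphism $F$ with
$F(1)=1$ and $FQ=Q'F$. It is determined by its Taylor coefficients
$F_n\colon\Sym^n(L[1])\to L'[1]$, $n\geq1$, and we write
\[
F_*(\Pi)=\sum_{n\geq1}\frac1{n!}F_n(\Pi,\dots,\Pi).
\]

A \emph{parameter algebra} is a graded commutative algebra
$\sfP=\CC[[\hbar]][t_1,\dots,t_r]/(t_1^2,\dots,t_r^2)$, where $r\geq0$ and
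the $t_j$ have arbitrary degrees. We put $I=(\hbar,t_1,\dots,t_r)$. When we
work \emph{over $\sfP$}, all spaces are tensored with $\sfP$ and completed
$\hbar$-adically, and all maps are extended $\sfP$-multilinearly. The letter
$\varepsilon$ denotes one more such parameter, of degree $-1$. We use the
following standard criterion, compare \cite[Section~4]{Kon}.

\begin{lemma}\label{lem:criterion}
Maps $F_n\colon\Sym^n(L[1])\to L'[1]$, $n\geq1$, of degree zero define an
$L_\infty$-morphism if
\begin{equation}\label{eq:criterion}
F_*\bigl(\Pi+\varepsilon R(\Pi)\bigr)=F_*(\Pi)+\varepsilon R'\bigl(F_*(\Pi)\bigr)
\end{equation}
for all $\Pi=\sum_{j=1}^r t_jx_j$ with homogeneous $x_j\in L$ and
$|t_j|=1-|x_j|$.
\end{lemma}

\begin{proof}
One has $Q\exp\Pi=-R(\Pi)\vee\exp\Pi$ and $F\exp\Pi=\exp F_*(\Pi)$. So the
coefficient of $\varepsilon$ in \eqref{eq:criterion} says that the
$L'[1]$-component of $FQ-Q'F$ vanishes on $\exp\Pi$. The coefficient of
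$t_1\cdots t_r$ in $\exp\Pi$ is $\pm x_1\vee\dots\vee x_r$, hence this
component vanishes identically. It determines $FQ-Q'F$, which is a
coderivation along $F$.
\end{proof}

\subsection{Hochschild Cochains}

For graded vector spaces $V,V'$ put
\[
\Hoch(V,V')=\prod_{k\geq0}\Hom\bigl(V[1]^{\otimes k},V'[1]\bigr),
\qquad \Hoch(V)=\Hoch(V,V),
\]
and write $x_k$ for the component of $x$ of arity $k$. Linear maps are
cochains of arity one, with no change of sign. An element of $V'$ of degree
$n$ is a cochain of arity zero and degree $n-1$. For $x\in\Hoch(V,V')$ and
$\varphi,\psi\in\Hoch(W,V)$, with $\varphi$ of degree zero, we set
\[
x\sub{\varphi}=\sum_{k\geq0}x_k\,\varphi^{\otimes k},
\qquad
x\sub{\varphi;\psi}=\sum_{a,b\geq0}
x_{a+1+b}\,(\varphi^{\otimes a}\otimes\psi\otimes\varphi^{\otimes b}).
\]
Over $\sfP$ these sums converge if $\varphi_0\equiv0$ modulo $I$, or if $x$
has bounded arity modulo each power of $\hbar$. The Gerstenhaber composition
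and bracket are
\[
x\circ y=x\sub{\id;y},\qquad [x,y]=x\circ y-(-1)^{|x||y|}y\circ x .
\]
Directly from the definitions one has the chain rules
\begin{equation}\label{eq:chain}
(x\circ y)\sub{\varphi}=x\sub{\varphi;y\sub{\varphi}},
\qquad
x\sub{\varphi}\circ z=x\sub{\varphi;\varphi\circ z}.
\end{equation}

\subsection{Equivariant Polydifferential Operators}

Let $\Dpoly(M)\subset\Hoch(\Cinf(M))$ consist of the polydifferential
operators that vanish whenever an argument is constant. An operator with $k$
arguments has degree $k-1$. The pointwise product on any manifold is denoted
by $\mu$. Following \cite{EKS23}, where the definition is attributed to
Tsygan, we put
\[
D_\g(M)=\bigl(\Sym\g^*\otimes\Dpoly(M)\bigr)^G ,
\]
with $\g^*$ in degree $2$. Its elements are equivariant polynomial maps
$\g\to\Dpoly(M)$, composed pointwise. Examples are $J$, of degree one, and
the central element $\lambda\colon\xi\mapsto\Lie_{\xi_M}$, of degree two.

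The brackets $[\arq,\arq]_G$ and $[\arq,\arq]_\g$ in \eqref{eq:main} are
both $(-1)^{|x||y|}[x,y]$, and $\partial$, $\partial^\g$ are the
corresponding brackets with $\mu$. Multiplication by $(-1)^{n(n-1)/2}$ in
degree $n$ turns these brackets into $[\arq,\arq]$, fixes the elements of
degree one and sends $\lambda$ to $-\lambda$. We make this change of signs
in the source and in the target of \eqref{eq:main}. Their curvatures then
read
\begin{equation}\label{eq:curvatures}
R(\Pi)=-\hbar\lambda+(\mu-J+\Pi)\circ(\mu-J+\Pi),
\qquad
R'(\pi)=(\mu+\pi)\circ(\mu+\pi).
\end{equation}

An element $\Pi\in\hbar D^1_\g(M)[[\hbar]]$ is given by
$\mu-J+\Pi=\star-H$, with an invariant product $\star$ and an equivariant
linear map $H\colon\g\to\Cinf(M)[[\hbar]]$. The equation $R(\Pi)=0$ says
that $\star$ is associative and that
\[
[H(\xi),\arq]_\star=-\hbar\Lie_{\xi_M}.
\]
By equivariance this gives $[H(\xi),H(\eta)]_\star=\hbar H([\xi,\eta])$. Such
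a pair $(\star,H)$ is called an \emph{equivariant star product}.

\section{Reduction of Equivariant Polydifferential Operators}\label{sec:red}

We keep the assumptions of the introduction and write
$\iota\colon C\to M$ and $\pr\colon C\to M_\red$. By the equivariant tubular
neighbourhood theorem, an invariant neighbourhood of $C$ is equivariantly
diffeomorphic to an open neighbourhood $U$ of $C\times\{0\}$ in
$C\times\g^*$, in such a way that $J$ becomes the second projection; see
\cite[Lemma~3]{BHW} and \cite{GW}. The Koszul reduction depends on such a
choice, and we use the same one. Keeping only the points $(q,\alpha)$ with
$(q,t\alpha)\in U$ for all $t\in[0,1]$, we make $U$ fibrewise star-shaped.
Restriction to $U$ is a strict morphism of curved DGLAs, so we may assume
$M=U$.

Let $\prol\colon\Cinf(C)\to\Cinf(M)$ be the pull-back along the first
projection. We identify $W=\Cinf(M_\red)$ with $\Cinf(C)^G$ by $\pr^*$ and
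write $\tilde u=\prol\pr^*u$. Fix a basis $e_a$ of $\g$, with coordinates
$\xi^a$ on $\g$ and $J_a=J(e_a)$. Repeated indices are summed.

\subsection{A Homotopy for the Ghost Algebra}

Place $\Lambda^q\g$ in degree $-q$ and consider the graded associative
algebras
\[
\cE=\Sym\g^*\otimes\End(\Lambda\g),\qquad
\cA=\Cinf(M)\otimes\cE,\qquad \cB=\cA^G .
\]
The algebra $\cE$ is finite-dimensional in each degree. It is generated by
the $\xi^a$, of degree $2$, the operators $b_a=e_a\wedge\arq$, of degree
$-1$, and the contractions $c^a$ with the dual basis, of degree $1$. Since
$c^ab_{a'}+b_{a'}c^a$ is $1$ for $a=a'$ and $0$ otherwise, the element
\begin{equation}\label{eq:delta}
\delta=\xi^ab_a-J_ac^a\in\cB^1
\qquad\text{satisfies}\qquad \delta^2=-\xi^aJ_a=-J .
\end{equation}
As $J$ is central, $d=-[\delta,\arq]$ is a differential on $\cA$ and on
$\cB$.

Writing the $b$'s to the left of the $c$'s identifies $\cA$ equivariantly
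with the vector space
$\Cinf(M)\otimes\Sym\g^*\otimes\Lambda\g\otimes\Lambda\g^*$. Define
$i\colon\Cinf(C)\to\cA$ by $i(f)=\prol f\otimes1$, and let
$p\colon\cA\to\Cinf(C)$ set $J$, $\xi$, $b$ and $c$ to zero in this ordering.
Note that $i$ is an algebra morphism into the centre of $\cA$.

\begin{proposition}\label{prop:contraction}
There is an equivariant map $h\colon\cA\to\cA$ of degree $-1$ such that
\[
dh+hd=\id-ip,\qquad h^2=0,\quad hi=0,\quad ph=0 .
\]
Moreover $pi=\id$, $di=0$, $pd=0$, the maps $h$ and $p$ are
$\Cinf(C)$-linear, and every ordered monomial in the image of $h$ contains a
$b$ or a $c$.
\end{proposition}

\begin{proof}
In this proof we use the graded commutative product of
$\Cinf(M)\otimes\Sym\g^*\otimes\Lambda\g\otimes\Lambda\g^*$. Then
\[
d=J_a\frac{\partial}{\partial b_a}-\xi^a\frac{\partial}{\partial c^a},
\qquad\text{and we put}\qquad
s=b_a\frac{\partial}{\partial J_a}-c^a\frac{\partial}{\partial\xi^a}.
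\]
One has $s^2=0$, and $ds+sd$ is the Euler vector field in $J,\xi,b,c$. Let
$\rho_t$ rescale all these variables by $t$. It commutes with $d$ and $s$.
Since $s$ produces a $b$ or a $c$, the integrand of
\begin{equation}\label{eq:h}
h=\int_0^1\rho_t\,s\,\frac{\mathrm dt}{t}
\end{equation}
is smooth at $t=0$. We get $dh+hd=\rho_1-\rho_0=\id-ip$. The other
statements can be read off from the formulas.
\end{proof}

Taking invariants, we obtain a contraction $(i,p,h)$ of $(\cB,d)$ onto $W$.

\subsection{Extension of the Cochains to the Ghost Algebra}

For $P\in\Sym\g^*$ and a polydifferential operator $D$ with $k$ arguments,
not necessarily vanishing on constants, define a cochain on $\cA$ by
\[
\tau(P\otimes D)(f_1\omega_1,\dots,f_k\omega_k)
=(-1)^{\sum_j(k-j)|\omega_j|}\,D(f_1,\dots,f_k)\,P\omega_1\cdots\omega_k ,
\]
where $f_j\in\Cinf(M)$ and $\omega_j\in\cE$. If $x$ is invariant, then
$\tau(x)$ restricts to $\cB$. We write $\nu=\tau(\mu)$, so that
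$\nu(y,z)=(-1)^{|y|}yz$, with $|y|$ the degree in $\cB$. For a cochain $x$
on $\cB$ of bounded arity let
\[
x^\delta=x\sub{\delta+\id}
\]
be its translate, obtained by inserting $\delta$ in all possible ways.

\begin{lemma}\label{lem:strict}
The maps $x\mapsto\tau(x)$ and $x\mapsto x^\delta$ preserve degrees and the
composition $\circ$. One has $\tau(\mu-J)^\delta=d+\nu$.
\end{lemma}

\begin{proof}
Since $\cE$ is associative and $\Sym\g^*$ is even and central,
$\tau(x\circ y)$ and $\tau(x)\circ\tau(y)$ consist of the same terms. If $y$
has arity $l$ and is inserted behind the first $a$ of $N$ arguments, the
sign is $(-1)^{a(l-1)+\sum_j(N-j)|\omega_j|}$ on both sides. By
\eqref{eq:chain}, both $(x\circ y)^\delta$ and $x^\delta\circ y^\delta$
equal $x\sub{\delta+\id;y^\delta}$. Finally, the components of $\nu^\delta$
of arity $0$, $1$ and $2$ are $-\delta^2=J$, $-[\delta,\arq]=d$ and $\nu$.
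\end{proof}

It remains to deal with $\lambda$. Let $\Delta(\xi)=\operatorname{tr}\ad_\xi$,
fix $\kappa\in\CC[[\hbar]]$, and define $\gamma\in\cB^2[[\hbar]]$ by
\[
\gamma(\xi)=\ad_\xi+\kappa\Delta(\xi),
\]
where $\ad_\xi$ acts on $\Lambda\g$ as a derivation. We regard $\gamma$ as a
cochain of arity zero and degree one. For $\Pi$ of degree one in $D_\g(M)$,
over any parameter algebra, put
\begin{equation}\label{eq:mPi}
m_\Pi=\nu-\hbar\gamma+\tau(\Pi)^\delta,
\qquad\text{so that}\qquad
d+m_\Pi=\bigl(\tau(\mu-J+\Pi)-\hbar\gamma\bigr)^\delta .
\end{equation}

\begin{proposition}\label{prop:curvature}
On $\cB$ one has $(d+m_\Pi)\circ(d+m_\Pi)=\tau(R(\Pi))^\delta$.
\end{proposition}

\begin{proof}
An element $y\in\cB$ is an equivariant polynomial map
$\g\to\Cinf(M)\otimes\End(\Lambda\g)$. Since $\exp(t\xi)$ fixes $\xi$, it
fixes $y(\xi)$. Differentiating gives $\Lie_{\xi_M}y(\xi)=[\ad_\xi,y(\xi)]$,
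that is,
\[
\tau(\lambda)=[\gamma,\arq]=\nu\circ\gamma\qquad\text{on }\cB .
\]
Moreover $\tau(\Pi-J)\circ\gamma=0$, because $\gamma$ is constant along $M$
and $\Pi$ vanishes on constants. Also $\gamma\circ x=0$ for every $x$. Thus
the square of $\tau(\mu-J+\Pi)-\hbar\gamma$ under $\circ$ is $\tau(R(\Pi))$,
by Lemma~\ref{lem:strict} and \eqref{eq:curvatures}. Now translate by
$\delta$.
\end{proof}

\subsection{Application of the Transfer Formula}

Let $\Pi\equiv0$ modulo $I$. By Proposition~\ref{prop:transfer}, the
equations
\begin{equation}\label{eq:fixed}
\varphi=i-h\,m_\Pi\sub{\varphi},\qquad \sfT(m_\Pi)=p\,m_\Pi\sub{\varphi}
\end{equation}
define cochains $\varphi\in\Hoch(W,\cB)$ and $\sfT(m_\Pi)\in\Hoch(W)$ over
$\sfP$. Iteration writes $\sfT(m_\Pi)$ as a sum over planar rooted trees.
The leaves carry $i$, the edges between vertices carry $-h$, and the root
carries $p$. A vertex carries $\nu$ (two inputs), or $-\hbar\gamma$ (no
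input), or a component of $\tau(\Pi)^\delta$. We call vertices of the last
kind \emph{marked}. Sorting the trees by the number $n$ of marked vertices
gives
\begin{equation}\label{eq:taylor}
\sfT(m_\Pi)=F_0+\sum_{n\geq1}\frac1{n!}F_n(\Pi,\dots,\Pi).
\end{equation}
Here $F_n(x_1,\dots,x_n)$ is the graded symmetric expression obtained by
distributing the $\tau(x_j)^\delta$ over the marked vertices in all ways.
Since $W$ lies in degree zero, the degrees of the $x_j$ determine the number
of leaves. Hence only finitely many trees contribute in each order of
$\hbar$.

\begin{lemma}\label{lem:trees}
A tree in which a leaf is attached to a $\nu$-vertex contributes zero,
unless this is its only vertex. Consequently $F_0=\mu$, and
$F_n(x_1,\dots,x_n)$ vanishes on constants for $n\geq1$.
\end{lemma}

\begin{proof}
Such a vertex multiplies its other input, which has the form $i(v)$ or
$h(z)$, by a central element $i(u)$. Up to sign the output is $i(uv)$ or
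$h(i(u)z)$. It is followed by $h$ or $p$, and $hi=h^2=ph=0$. Only
$p\,\nu(i(u),i(v))=uv$ survives.

The cochain $F_0$ has degree one, so its trees have two leaves. These can
only be attached to $\nu$-vertices, whence $F_0=\mu$. For $n\geq1$ all
leaves of a contributing tree are attached to marked vertices, and
$\tau(x)^\delta$ vanishes if an argument is $i(1)=1$.
\end{proof}

\begin{lemma}\label{lem:differential}
Every tree defines a polydifferential operator on $M_\red$.
\end{lemma}

\begin{proof}
The trees also make sense on $\cA$, with inputs in $\Cinf(C)$. Call a
homogeneous multilinear map $T$ from $\Cinf(C)$ to $\cA$ \emph{regular} if
all its Taylor coefficients $\iota^*\partial_J^\alpha T$ along $C$ are
polydifferential operators on $C$. The map $i$ is regular. Inserting regular
maps into a vertex gives a regular map, by the Leibniz rule. If $T$ is
regular, so is $hT$: by \eqref{eq:h}, each of its Taylor coefficients is a
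finite linear combination, with constant coefficients, of components of
Taylor coefficients of $T$. Applying $p$ at the root, we obtain a
polydifferential operator on $C$ which preserves invariant functions. Local
sections of $\pr$ show that it is polydifferential on $M_\red$.
\end{proof}

\begin{theorem}\label{thm:main}
The maps $F_n$, $n\geq1$, are the Taylor coefficients of an
$L_\infty$-morphism $\Dred$ as in \eqref{eq:main}. If $x(0)$ denotes the
value of $x\in D_\g(M)$ at $0\in\g$, then
\begin{equation}\label{eq:linear}
\pr^*\bigl(F_1(x)(u_1,\dots,u_k)\bigr)
=\iota^*\bigl(x(0)(\tilde u_1,\dots,\tilde u_k)\bigr)+O(\hbar).
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:trees} and~\ref{lem:differential}, the $F_n$ take values
in $\Dpoly(M_\red)[[\hbar]]$ and $\sfT(m_\Pi)=\mu+F_*(\Pi)$.
Proposition~\ref{prop:curvature} says that
\[
m_{\Pi+\varepsilon R(\Pi)}=m_\Pi+\varepsilon\,(d+m_\Pi)\circ(d+m_\Pi).
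\]
Applying $\sfT$ and using Proposition~\ref{prop:transfer}, we get
\[
\mu+F_*\bigl(\Pi+\varepsilon R(\Pi)\bigr)
=\sfT(m_\Pi)+\varepsilon\,\sfT(m_\Pi)\circ\sfT(m_\Pi)
=\mu+F_*(\Pi)+\varepsilon R'\bigl(F_*(\Pi)\bigr).
\]
This is the condition of Lemma~\ref{lem:criterion}.

Modulo $\hbar$, a tree for $F_1(x)$ has one marked vertex and otherwise only
$\nu$-vertices. If there is a $\nu$-vertex, one of its two branches misses
the marked vertex, so some $\nu$-vertex has a leaf attached. By
Lemma~\ref{lem:trees} only $p\,\tau(x)^\delta\sub{i}$ remains. At $\xi=0$
each inserted $\delta$ contributes a factor $c^a$ and no $b$, so $p$ kills
all terms containing $\delta$. This proves \eqref{eq:linear}.
\end{proof}

\section{Comparison with the BRST Reduction}\label{sec:comp}

Let $(\star,H)$ be an equivariant star product with Maurer--Cartan element
$\Pi$, and let
\[
*=\mu+F_*(\Pi)=\sfT(m_\Pi)
\]
be the star product induced by $\Dred$. Put
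$K^q=\Cinf(M)[[\hbar]]\otimes\Lambda^q\g$, $H_a=H(e_a)$ and
$\Delta_a=\Delta(e_a)$. As recalled in Appendix~\ref{app:koszul}, the BRST
reduction is defined by
\[
\pr^*(u\star_\red v)=\qi(\tilde u\star\tilde v),
\]
where the deformed restriction $\qi\colon K^0\to\Cinf(C)[[\hbar]]$ satisfies
$\qi\prol=\id$ and vanishes on the image of
\[
\qd\colon K^1\longrightarrow K^0,\qquad
\qd(f\otimes e_a)=(H_a+\hbar\kappa\Delta_a)\star f .
\]

\begin{theorem}\label{thm:comp}
The star products $*$ and $\star_\red$ are equal.
\end{theorem}

\begin{proof}
Let $\varphi$ be the solution of \eqref{eq:fixed} over $\CC[[\hbar]]$ and
put $\Theta=\delta+\varphi_0=\delta+O(\hbar)$. Since $R(\Pi)=0$,
Propositions~\ref{prop:curvature} and~\ref{prop:transfer} together with
\eqref{eq:mPi} give
\[
\bigl(\tau(\star-H)-\hbar\gamma\bigr)\sub{\delta+\varphi}=\varphi\circ{*}.
\]
Denote also by $\star$ the tensor product of $\star$ with the product of
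$\cE$, so that $\tau(\star)(y,z)=(-1)^{|y|}y\star z$. The elements $\Theta$,
$\varphi_1(u)$, $\varphi_2(u,v)$ have degrees $1$, $0$, $-1$. The components
of arity zero and two of the last equation are therefore
\begin{align}
\Theta\star\Theta&=-H-\hbar\gamma,\label{eq:arity0}\\
\varphi_1(u)\star\varphi_1(v)-\varphi_1(u*v)
&=\Theta\star\varphi_2(u,v)+\varphi_2(u,v)\star\Theta.\label{eq:arity2}
\end{align}
We let $\Cinf(M)[[\hbar]]\otimes\End(\Lambda\g)$ act on $K^\bullet$, using
left $\star$-multiplication on the functions. For $y\in\cB[[\hbar]]$ let
$\bar y$ be the operator given by the value of $y$ at $\xi=0$. Then
$\bar\Theta$ maps $K^q$ to $K^{q-1}$, and in particular it kills $K^0$.

By \eqref{eq:fixed}, $\varphi_1(u)-\tilde u$ lies in the image of $h$. At
$\xi=0$ its ordered monomials contain as many $b$'s as $c$'s, hence at least
one $c$, so they kill $K^0$. Thus $\overline{\varphi_1(u)}$ acts on $K^0$ by
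left multiplication with $\tilde u$. Applying \eqref{eq:arity2} at $\xi=0$
to $1\in K^0$, we find
\begin{equation}\label{eq:ideal}
\tilde u\star\tilde v-\widetilde{u*v}\in\bar\Theta(K^1).
\end{equation}

Now let $\Theta_a=b_a+O(\hbar)$ be the coefficient of $\xi^a$ in $\Theta$.
Apply the coefficient of $\xi^a$ in \eqref{eq:arity0} to $f\in K^0$. Since
$\bar\Theta$ and $\ad_{e_a}$ kill $K^0$, this yields
\[
\bar\Theta\,\Theta_af=-(H_a+\hbar\kappa\Delta_a)\star f=-\qd(f\otimes e_a).
\]
The endomorphism $f\otimes e_a\mapsto\Theta_af$ of $K^1$ is $\id+O(\hbar)$,
hence invertible. So $\bar\Theta(K^1)=\qd(K^1)$, and applying $\qi$ to
\eqref{eq:ideal} gives $\qi(\tilde u\star\tilde v)=\pr^*(u*v)$.
\end{proof}

\begin{remark}[Dependence on $\kappa$]
The product $*$ is also equivalent to the BRST reduction with any other
parameter $\kappa+\kappa'$. Indeed, since $C\to M_\red$ is a principal
bundle, a partition of unity gives $\chi\in\Cinf(C)$ with
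$\chi(gq)=\chi(q)+\log\det\Ad_g$. The derivation
$X=[\prol\chi,\arq]_\star$ is invariant and of order $\hbar$, and
$XH_a=\hbar\Delta_a$. Hence $\exp(\kappa'X)$ is a gauge equivalence from
$(\star,H)$ to $(\star,H+\hbar\kappa'\Delta)$. By Theorem~\ref{thm:comp},
$\Dred$ maps the latter pair to the reduction of $(\star,H)$ with parameter
$\kappa+\kappa'$, and $L_\infty$-morphisms preserve gauge equivalence.
\end{remark}

\appendix

\section{The Quantized Koszul Complex}\label{app:koszul}

We recall the reduction of \cite{BHW,GW} in the right $\star$-linear
convention of \cite[Appendix~A]{EKS23}. Only the lowest degrees are needed.
With $H'_a=H_a+\hbar\kappa\Delta_a$, the quantized Koszul differential is
\begin{align*}
\qd(f\otimes e_a)&=H'_a\star f,\\
\qd(f\otimes e_a\wedge e_b)
&=H'_a\star f\otimes e_b-H'_b\star f\otimes e_a+\hbar f\otimes[e_a,e_b].
\end{align*}
One has $\qd^2=0$ on $K^2$, since
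$[H(\xi),H(\eta)]_\star=\hbar H([\xi,\eta])$ and $\Delta$ vanishes on
commutators. Identify $K^\bullet$ with the elements of $\cA[[\hbar]]$ that
contain neither $\xi$ nor $c$. On this subspace $d$ is the classical Koszul
differential, $h$ is its usual homotopy, and $\qd=d+O(\hbar)$. The deformed
restriction is
\[
\qi=\iota^*\bigl(\id+(\qd-d)h\bigr)^{-1}\colon K^0\longrightarrow\Cinf(C)[[\hbar]].
\]

\begin{lemma}
One has $\qi\prol=\id$ and $\qi\qd=0$, and these properties determine $\qi$.
\end{lemma}

\begin{proof}
The first identity follows from $h\prol=0$. On $K^0$ we have
\[
\id+(\qd-d)h=\prol\iota^*+\qd h .
\]
This operator is invertible, so $K^0$ is the sum of the images of $\prol$
and $\qd$, which gives uniqueness. Composing it with $\qi$ gives
$\qi\qd h=0$. Therefore $\qi\qd$ vanishes on the image of
$h\qd+\qd h=\id+O(\hbar)$ in $K^1$, which is all of $K^1$.
\end{proof}

\section{The Transfer Formula with Curvature}\label{app:transfer}

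The following is the usual transfer argument for $A_\infty$-structures,
carried out without assuming the $A_\infty$-relations. Let $(V,d)$ be a
complex and $W$ a graded vector space. Let $i\colon W\to V$ and
$p\colon V\to W$ have degree zero and $h\colon V\to V$ degree $-1$, with
\[
di=0,\qquad pd=0,\qquad dh+hd=\id-ip .
\]

\begin{proposition}\label{prop:transfer}
Let $m\in\Hoch(V)$ be a cochain of degree one over $\sfP$ with
$m_0\equiv0$ and $m_1\equiv0$ modulo $I$. There is a unique
$\varphi\in\Hoch(W,V)$ of degree zero with $\varphi_0\equiv0$ modulo $I$ and
\[
\varphi=i-h\,m\sub{\varphi},
\]
and it is obtained by iterating this equation. Put
$\sfT(m)=p\,m\sub{\varphi}$ and $\Omega=(d+m)\circ(d+m)$. Then
\begin{equation}\label{eq:transfer}
\sfT(m+\varepsilon\Omega)=\sfT(m)+\varepsilon\,\sfT(m)\circ\sfT(m).
\end{equation}
If $\Omega=0$, then moreover $(d+m)\sub{\varphi}=\varphi\circ\sfT(m)$.
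\end{proposition}

\begin{proof}
Let $\mathcal F^n$ consist of the cochains whose component of arity $k$ has
coefficients in $I^{n-k}$ for all $k<n$. This filtration is complete. By the
assumption on $m_0$ and $m_1$, the map $\varphi\mapsto i-h\,m\sub{\varphi}$
preserves $\mathcal F^1$, and it sends elements of $\mathcal F^1$ that agree
modulo $\mathcal F^n$ to elements that agree modulo $\mathcal F^{n+1}$. So
it has a unique fixed point in $\mathcal F^1$.

Write
\[
u=m\sub{\varphi},\qquad m'=pu,\qquad w=du+u\circ m',\qquad
E=d\varphi+u-\varphi\circ m' .
\]
From $\varphi=i-hu$ we get $d\varphi=im'-u+hdu$ and
$\varphi\circ m'=im'-h(u\circ m')$. Together with $pd=0$ this gives
\begin{equation}\label{eq:Ew}
E=hw,\qquad pw=m'\circ m' .
\end{equation}
Since $\Omega=d\circ m+m\circ(d+m)$, the chain rules \eqref{eq:chain} yield
\[
\Omega\sub{\varphi}=du+m\sub{\varphi;d\varphi+u}
=du+m\sub{\varphi;\varphi\circ m'}+m\sub{\varphi;E}
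=w+m\sub{\varphi;E}.
\]
As $\varepsilon$ and $m$ are odd, it follows that
\[
(m+\varepsilon\Omega)\sub{\varphi+\varepsilon E}
=u+\varepsilon\bigl(\Omega\sub{\varphi}-m\sub{\varphi;E}\bigr)
=u+\varepsilon w .
\]
Now $i-h(u+\varepsilon w)=\varphi+\varepsilon hw=\varphi+\varepsilon E$, so
$\varphi+\varepsilon E$ is the fixed point belonging to
$m+\varepsilon\Omega$. Applying $p$ to $u+\varepsilon w$ and using
\eqref{eq:Ew} proves \eqref{eq:transfer}. If $\Omega=0$, uniqueness of the
fixed point forces $E=0$, which is the last claim.
\end{proof}

\end{document}
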